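\documentclass[onecolumn,pra]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,physics,hyperref}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\id}{\mathbf 1}
\newcommand{\E}{\mathbb E}

\begin{document}
\title{Entangled Gaussian Isotropic States with a Local Model for All Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Gaussian isotropic state of Poxleitner and Hinrichsen [arXiv:2105.03141], with mixing parameter $p$ and squeezing $r$, has an entangled region in which Gaussian measurements cannot steer. We prove that part of this region remains unsteerable, and hence Bell local, under \emph{arbitrary} measurements. The state is entangled when $q=2p/[(1-p^2)\sinh 2r]$ exceeds one, and we construct a local hidden-state model for $q\le q_*$, where $q_*>1$ is a universal constant. The result extends to asymmetric squeezed thermal states. It also shows that phase-insensitive Gaussian channels break the incompatibility of all measurements strictly before they break entanglement. To our knowledge, no entangled Gaussian state was previously known to have a local model for all measurements. Conversely, we show that non-Gaussian measurements lower the steering threshold at weak squeezing from $1/\sqrt2$ to at most about $(2r)^{1/5}$.
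\end{abstract}
\maketitle

\section{Introduction}

Entanglement is necessary for the violation of a Bell inequality, but it is not sufficient. Werner found entangled states whose statistics under projective measurements can be reproduced by shared randomness~\cite{werner}, and Barrett extended this to general measurements (POVMs)~\cite{barrett}. In their models one party holds a local quantum state, so that steering is excluded as well~\cite{wiseman}.

The standard examples are the Werner and isotropic states~\cite{almeida}. For two qubits, the isotropic state with mixing parameter $p$ is separable for $p\le\frac13$ and steerable for $p>\frac12$. In between, it is entangled although no measurement can steer it~\cite{zhang,renner}.

For continuous variables, Poxleitner and Hinrichsen~\cite{pox} studied a Gaussian counterpart of this state, building on Ref.~\cite{mista}. Their main conclusion was that it passes through the same sequence of regimes as the two-qubit state. Their expressions for the entanglement of formation and the discord are known to hold without any Gaussian restriction~\cite{giedke,adesso,pirandola}. The intermediate regime, however, was established only for Gaussian measurements. Since non-Gaussian measurements are more powerful, it remained possible that every entangled Gaussian state is steerable.

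Here we rule this out. For every squeezing $r>0$ we obtain an interval of $p$ in which the Gaussian isotropic state is entangled and has a local hidden-state model for all POVMs. This is the analogue of the results of Werner and Barrett for Gaussian states.

Sect.~\ref{sec:notation} fixes the notation and Sect.~\ref{sec:previous} reviews earlier models. The main result is stated in Sect.~\ref{sec:main}. After two lemmas on entire functions in Sect.~\ref{sec:bargmann}, we reduce it to a property of a Gaussian channel in Sect.~\ref{sec:channel} and construct the model in Sect.~\ref{sec:model}. A complementary steering criterion is derived in Sect.~\ref{sec:steering}. The two lemmas are proved in the Appendices, which follow the discussion.

\section{Gaussian states and steering}
\label{sec:notation}

A state $\hat\rho$ has a \textit{local hidden-state} (LHS) model from $A$ to $B$ if there is a fixed ensemble of states $\hat\rho_\lambda$ such that every POVM $\{\hat M_o\}$ on $A$ obeys
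\begin{equation}
\Tr_A[(\hat M_o\otimes\id)\hat\rho]=\int \mathrm{Prob}(o|M,\lambda)\,\hat\rho_\lambda\,d\lambda .
\end{equation}
Such a state violates no Bell inequality. A channel $\Lambda$ is \textit{incompatibility breaking} if all POVMs $\{\Lambda^*(\hat M_o)\}$ are classical post-processings of one parent POVM. This is equivalent to the existence of an LHS model for the state obtained by sending mode $A$ of a two-mode squeezed vacuum through $\Lambda$~\cite{kiukas}.

We write the two-mode squeezed thermal states as
\begin{equation}
\hat\rho_{xyz}\propto e^{z\hat a_A^\dagger\hat a_B^\dagger}\,(x^{\hat n}\otimes y^{\hat n})\,e^{z\hat a_A\hat a_B},
\qquad q:=\frac{z}{\sqrt{xy}},
\label{eq:state}
\end{equation}
with $0<x,y<1$ and $0\le z<\sqrt{(1-x)(1-y)}$. Their Husimi function is proportional to $\exp[-(1-x)|\alpha|^2-(1-y)|\beta|^2+2z\,\mathrm{Re}\,\alpha\beta]$. For $q\le1$ the state is a mixture of coherent product states. For $q>1$ its partial transpose has a negative minor on $\ket{01},\ket{10}$, so it is entangled.

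The Gaussian isotropic state $\hat\rho_{\rm GI}$ has diagonal covariance blocks $\cosh(2r)\id_2$ and off-diagonal blocks $p\sinh(2r)\,\mathrm{diag}(1,-1)$. Inverting its Husimi covariance gives
\begin{equation}
x=y=\frac{(1-p^2)\sinh^2r}{\cosh^2r-p^2\sinh^2r},\qquad
z=\frac{p\tanh r}{\cosh^2r-p^2\sinh^2r},\qquad
q=\frac{2p}{(1-p^2)\sinh2r}.
\label{eq:iso}
\end{equation}
Thus $q=1$ is the known threshold $p=\tanh r$.

\section{Models for restricted measurements}
\label{sec:previous}

Gaussian measurements steer $\hat\rho_{\rm GI}$ exactly when $p>p_G=(1+1/\cosh2r)^{-1/2}$~\cite{wiseman,pox}. Non-Gaussian measurements can beat the Gaussian criterion~\cite{wollmann,ji,xiang}, even for symmetric states~\cite{benech}, and they can tolerate large amounts of pure loss~\cite{mehboudi}.

Local models beyond Gaussian measurements are of two kinds. Rahimi-Keshari \textit{et al.}~\cite{rahimi} and Jabbour and Brask~\cite{jabbour} cover measurements whose quasiprobability distributions become positive after the available Gaussian noise is transferred to them. These works are the closest to ours. For entangled states they apply to restricted families of measurements. Alternatively, $k$-extendibility gives a model for any $k$ measurements~\cite{lami,masini}, but an entangled Gaussian state is $k$-extendible only for finitely many $k$~\cite{lami}.

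The finite-dimensional constructions do not carry over directly, because they rely on an admixture of separable noise. Shchukin and van Loock recently showed that an entangled Gaussian state dominates no nonzero separable operator~\cite{shchukin}.

\section{Unsteerable entangled Gaussian states}
\label{sec:main}

\begin{theorem}
There is a universal constant $q_*>1$ such that every state $\hat\rho_{xyz}$ with $q\le q_*$ has an LHS model for all POVMs, in both directions. In particular, for every $r>0$ the Gaussian isotropic state is entangled, unsteerable and Bell local if
\begin{equation}
\tanh r<p\le\tanh\bigl[\tfrac12\,\mathrm{arsinh}(q_*\sinh2r)\bigr].
\label{eq:window}
\end{equation}
\end{theorem}

The theorem also applies to channels. Consider a phase-insensitive Gaussian channel with transmissivity or gain $\tau>0$ that maps the vacuum to a thermal state with $\bar n$ photons. Applied to a two-mode squeezed vacuum, it gives a state with $q^2=\tau/[\bar n(1+\bar n-\tau)]$. Hence it is incompatibility breaking, but not entanglement breaking, whenever
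\begin{equation}
\tau/q_*^2\le\bar n(1+\bar n-\tau)<\tau .
\end{equation}
This includes thermal attenuators, amplifiers and additive noise.

The idea of the proof is as follows. A conditional state of $B$ is a mixture of vectors that depend on the measurement. Near $q=1$, each of these vectors is the mean of a random vector from a \emph{fixed} countable dictionary, and the sampling variance can be cancelled exactly. At high loss, coherent states carry almost all of the weight, so the dictionary is rarely needed. Its unused part can then be absorbed with the help of cat states. Finally, classical displacements remove the assumption of high loss.

\section{Properties of Bargmann functions}
\label{sec:bargmann}

We identify a vector $m$ with the entire function $m(\zeta)=\sum_k\braket{k}{m}\zeta^k/\sqrt{k!}$~\cite{bargmann}. Let $\|m\|_\sigma=\sup_\zeta|m(\zeta)|e^{-\sigma|\zeta|^2}$, and let $\langle\cdot\rangle_u$ denote the average over $u\in\mathbb C$ with density $e^{-|u|^2}/\pi$. For $P=(\alpha,\beta)\in\mathbb C^2$ define
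\begin{equation}
H_{m,w}(P)=\langle m(\alpha+u)\,w(\beta+\bar u)\rangle_u,\qquad
F_{m,w}=e^{\alpha\beta/2}H_{m,w},\qquad (w,m)=H_{m,w}(0).
\end{equation}
A Gaussian integration gives
\begin{equation}
|H_{m,w}(P)|\le2\|m\|_\sigma\|w\|_\sigma\,e^{2\sigma|P|^2}\qquad(\sigma\le\tfrac18).
\label{eq:H}
\end{equation}
The scalar product is $\braket{w}{m}=(w^*,m)$, where $w^*$ has the conjugate Taylor coefficients. Moreover $F_{m,w}(P)=(w,\hat D(P)m)$, where $\hat D(P)=e^{\alpha\hat a+\beta\hat a^\dagger}$ maps $m(\zeta)$ to $e^{\alpha\beta/2+\beta\zeta}m(\zeta+\alpha)$. The transpose of $\hat D(\alpha,\beta)$ is $\hat D(\beta,\alpha)$, and
\begin{equation}
\hat D(P)\hat D(P')=e^{(\alpha\beta'-\beta\alpha')/2}\hat D(P+P').
\label{eq:weyl}
\end{equation}

Fix a small absolute constant $\eta>0$, put $\epsilon=\eta^{16}$, and then fix a large constant $R_*$, as required in the Appendices. For test functions $w$, always assumed to have $\|w\|_\eta<\infty$, let
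\begin{equation}
[w]_m=\sup_P|F_{m,w}(P)|\,e^{-(1/4+\epsilon)|P|^2}.
\end{equation}
We say that $m$ has \textit{size} $R\ge R_*$ if $\|m\|_\epsilon\le e^{\epsilon R^2}$ and $\max_{|\zeta|\le R/2}|m(\zeta)|\ge e^{-\epsilon R^2}$. We call $m$ \textit{peaked} if $0<[w]_m\le2|(w,m)|$ for some $w$.

\begin{lemma}[Division]\label{lem:div}
If $m$ has size $R$, then $\|w\|_\eta\le e^{30\epsilon R^2}[w]_m$ for all $w$.
\end{lemma}

\begin{lemma}[Covering]\label{lem:cov}
The peaked functions of size $R$ can be split into at most $R^C$ classes, with $C$ independent of $R$, such that any $m,m'$ in the same class obey $|(w,m-m')|\le\frac14[w]_m$ for all $w$.
\end{lemma}

\section{Gaussian channel}
\label{sec:channel}

\subsection{Kraus operators}

Set $\delta=\epsilon/3$ and $\kappa=\frac12+2\delta$. For small $s>0$ define $\ell>0$ by
\begin{equation}
2\kappa(\ell^2+s^2)+1-\ell^2s^2=2\kappa\sqrt{(1+\ell^4)(1+s^4)}.
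\label{eq:ell}
\end{equation}
By the implicit function theorem there is a continuous solution with $\ell^2\to\kappa-1/(4\kappa)<4\delta$ as $s\to0$. Let $t=\ell s$ and
\begin{equation}
\hat K_P=e^{-\kappa|P|^2/2}\,\ell^{\hat n}\hat D(P)\,s^{\hat n}.
\end{equation}
Introduce coordinates $a,b\in\mathbb C$ by $s\alpha=\bar a-t\bar b$ and $\ell\beta=b-ta$, and let $\hat W(b)$ be the unitary displacement. Comparing the actions on $m(\zeta)$ shows that, up to a phase,
\begin{equation}
\hat K_P=e^{Q/2}\,\hat W(b)\,t^{\hat n}\,\hat W(a)^\dagger ,
\label{eq:kraus}
\end{equation}
where
\[
Q=-\kappa(s^2+s^{-2})|a|^2-\kappa(\ell^2+\ell^{-2})|b|^2+t^{-1}[2\kappa(\ell^2+s^2)+1-t^2]\,\mathrm{Re}\,a\bar b .
\]
Eq.~(\ref{eq:ell}) makes $-Q$ a perfect square:
\begin{equation}
Q=-\kappa(1+s^4)|\xi|^2,\qquad a=gb+s\xi,\qquad g=\frac s\ell\sqrt{\frac{1+\ell^4}{1+s^4}} .
\end{equation}
The real-linear map $(b,\xi)\mapsto P$ has an invertible limit as $s\to0$, so distances in the two coordinate systems are uniformly comparable. We write $db=d^2b/\pi$ and $dP=db\,d\xi$, with $d\xi$ normalized by $\int e^Qd\xi=1-t^2$. Then
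\begin{equation}
\Lambda_s^*(\hat M)=\int\hat K_P\hat M\hat K_P^\dagger\,dP
\end{equation}
is unital by Eq.~(\ref{eq:kraus}) and defines a channel $\Lambda_s$.

\begin{proposition}
For all sufficiently small $s$, the channel $\Lambda_s$ is incompatibility breaking.
\end{proposition}

\subsection{Derivation of the theorem}

Let $0<\vartheta<1$. The operators $\vartheta^{\hat n}\Lambda_s^*(\hat M^T)\vartheta^{\hat n}$ are, up to a constant, the conditional states of $\hat\rho_{xyz}$ with
\begin{equation}
x=\frac{\kappa s^2}{\kappa^2-\frac14},\qquad y=\frac{\kappa\ell^2\vartheta^2}{\kappa^2-\frac14},\qquad q=q_0:=\kappa+\frac1{4\kappa}>1 .
\end{equation}
It suffices to check this on coherent states. There it is a Gaussian integral, because $F_{m,w}=e^{\alpha\beta/2+u\alpha+u'\beta+uu'}$ for $m=e^{u\zeta}$ and $w=e^{u'\zeta}$. The proposition therefore provides an $x_0\in(0,1)$ such that all states with $q=q_0$ and $x,y\le x_0$ have an LHS model.

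Put $q_*=1+x_0(q_0-1)$. Given a state with $1<q\le q_*$, let $k=(q-1)/(q_0-1)\le x_0$ and
\begin{equation}
\mathsf X=\begin{pmatrix}x&z\\z&y\end{pmatrix},\qquad
\mathsf X_0=k\begin{pmatrix}x&q_0\sqrt{xy}\\q_0\sqrt{xy}&y\end{pmatrix},\qquad
\mathsf X-\mathsf X_0=(1-k)\begin{pmatrix}x&\sqrt{xy}\\\sqrt{xy}&y\end{pmatrix}\ge0 .
\end{equation}
The state described by $\mathsf X_0$ has an LHS model. The Husimi covariances of $(\alpha,\bar\beta)$ obey $(\id-\mathsf X)^{-1}\ge(\id-\mathsf X_0)^{-1}$. As in Ref.~\cite{wernerwolf}, the given state is thus a mixture of locally displaced copies of that state, and it inherits the model. States with $q\le1$ are separable, and $q$ is symmetric in the two modes. This proves the theorem from the proposition.

\section{Construction of the model}
\label{sec:model}

We now prove the proposition. By refinement, it suffices for discrete POVMs to treat $\hat M_o=\dyad{m_o}$. Continuous outcomes are added at the end. We fix an outcome, drop its index when possible, and write $v_P=\hat K_Pm$.

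Three parameters will be chosen in this order: a small $\omega$, a large $L$, and a small $s$. The letters $C,c$ denote positive constants that may change from line to line. They are independent of these parameters, of the measurement, and of all positions.

\subsection{Local mass and depth}

Let $h(a)=|\braket{a}{m}|$ and $\mu(a)^2=e^2\int h(a')^2e^{-|a-a'|}da'$. The function $m^a=\hat W(a)^\dagger m$ has modulus $h(a+\bar\zeta)e^{|\zeta|^2/2}$. The mean-value inequality on the unit disc and $\sum_o\hat M_o=\id$ give
\begin{equation}
h\le\mu,\qquad\mu(a')\le e^{|a-a'|/2}\mu(a),\qquad\sum_oh_o^2=1,\qquad\sum_o\mu_o^2=2e^2 .
\label{eq:mu}
\end{equation}
We write $h(P),\mu(P)$ for the values at $a=gb+s\xi$ and define the \textit{depth}
\begin{equation}
d(P)=\inf_{P'}\Bigl[\ln\frac{\mu(P')}{h(P')}+|\xi'|^2+|P-P'|^2\Bigr].
\label{eq:depth}
\end{equation}
The function $\sqrt d$ is $1$-Lipschitz, and $|\xi|^2\le Cd(P)$. Furthermore,
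\begin{equation}
|\braket{b'}{v_P}|\le C\mu(P)\,e^{-cd(P)-|b'-b|^2/4}.
\label{eq:loc}
\end{equation}
Indeed, the left side equals $e^{Q/2}h(P')e^{-(1-t^2)|b'-b|^2/2}$, where $P'$ has coordinates $(b,\xi+\ell(b'-b))$. By Eq.~(\ref{eq:depth}), $h(P')\le\mu(P')e^{-c[d(P)-|\xi'|^2-|P-P'|^2]}$ for any $c\le1$. For small $c$ the Gaussian factors absorb the growing terms.

To apply the lemmas near a point $P_1$, we recenter. Given $P_0,P_1$, let $\Psi(P)=\delta|P-P_0|^2+\delta|P-P_1|^2$. There are a linear map $m\mapsto\tilde m$ and an antilinear map $w\mapsto\tilde w$, determined by $P_0,P_1$, such that for all Hilbert space vectors
\begin{equation}
|\braket{w}{v_{P_1+P}}|\,e^{\Psi(P_1)-\Psi(P_1+P)}=|F_{\tilde m,\tilde w}(P)|\,e^{-(1/4+\epsilon)|P|^2}.
\label{eq:recenter}
\end{equation}
To see this, first replace $m,w$ by $m^{gb_1},\hat W(b_1)^\dagger w$. By Eq.~(\ref{eq:kraus}) this reduces to $b_1=0$. The total Gaussian weight on the left then has the required quadratic part, and a linear part with coefficients $O(|\xi_1|+|P_1-P_0|)$. By Eq.~(\ref{eq:weyl}), the linear part is absorbed by replacing $\hat D(P_1+P)$ with $\hat D(P_+)\hat D(P)\hat D(P_-)$, where $P_++P_-=P_1$ and $P_+-P_-$ is chosen to match it. Thus $\tilde m=\hat D(P_-)s^{\hat n}m^{gb_1}$. The remaining factors go into $\tilde w$, and $\|\tilde w\|_\eta<\infty$ since $\ell^2/2<\eta$.

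We claim that
\begin{equation}
\tilde m/\mu(P_0)\ \text{ has size }\ CZ,\qquad Z=1+\sqrt{d(P_0)}+|P_1-P_0| .
\label{eq:size}
\end{equation}
Since $|P_-|\le CZ$, Eq.~(\ref{eq:mu}) gives $\|\tilde m\|_\epsilon\le\mu(P_0)e^{CZ^2}$. A near-minimizer $P'$ for $d(P_0)$ has $|a'-gb_1|\le CsZ$ and $h(P')\ge\mu(P_0)e^{-CZ^2}$. It yields a point $|\zeta|\le CZ$ with $|\tilde m(\zeta)|\ge\mu(P_0)e^{-CZ^2}$, which proves the claim.

\subsection{Sampling from a fixed dictionary}

Fix a fine lattice in $\mathbb C^2$, with cells of diameter below $\frac12$. For $P$ in the cell of the lattice point $P_0$ put
\begin{equation}
N_P(w)=\sup_{P'}|\braket{w}{v_{P'}}|\,e^{-\delta|P'-P_0|^2/2}.
\end{equation}
Let $\bar d=\lfloor d(P_0)\rfloor$, and let $\bar\mu$ be the integer power of two with $\bar\mu\le\mu(P_0)<2\bar\mu$.

\begin{lemma}\label{lem:sample}
Fix a constant $\iota>0$. For each $P_0$ and $\bar d$ there is a countable family of vectors $u$ with weights $\Pi(u)$, independent of $m$, such that
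\begin{equation}
\sum_u\Pi(u)\le C(1+\bar d)^C,\qquad|\braket{b}{u}|\le Ce^{-c\bar d-c|b-b_0|^2}.
\label{eq:dict}
\end{equation}
For every $m$ and $P$ there is a random vector $U_P=\bar\mu u$, where $u$ is drawn from the corresponding family with probability at most $\Pi(u)$, satisfying
\begin{equation}
\E\,U_P=v_P,\qquad\E|\braket{w}{U_P-v_P}|^2\le\iota N_P(w)^2\quad\text{for all }w .
\end{equation}
\end{lemma}

\begin{proof}
By scaling, assume $\bar\mu=1$. Let $N'(w)=\sup_{P'}|\braket{w}{v_{P'}}|e^{-\delta|P'-P_0|^2}$. For a lattice point $P_1$ write $\Delta=|P_1-P_0|$, and call $P_1$ \textit{active} if some $w$ obeys
\begin{equation}
|\braket{w}{v_{P_1}}|\,e^{-\delta\Delta^2}\ge\tfrac12N'(w)>0 .
\label{eq:active}
\end{equation}
Every $w$ with $N'(w)>0$ satisfies this at some lattice point. Indeed, the supremum is attained, and the function being maximized is the modulus of an entire function times a Gaussian. By Cauchy's estimate it stays above half its maximum on a ball of fixed radius.

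Fix $P_1$ and consider all $m$ with $\bar\mu=1$ and the given $\bar d$ for which $P_1$ is active. By Eqs.~(\ref{eq:recenter}) and (\ref{eq:size}), their $\tilde m$ are peaked and have size $C(1+\sqrt{\bar d}+\Delta)$. Lemma~\ref{lem:cov} splits them into at most $C(1+\bar d+\Delta)^C$ classes. Choose one representative of each class once and for all. If $m'$ represents $m$, set $\phi_{P_1}=e^{-\delta\Delta^2}\hat K_{P_1}m'$. Then
\[
\bigl|\braket{w}{\phi_{P_1}}-e^{-\delta\Delta^2}\braket{w}{v_{P_1}}\bigr|\le\tfrac14\sup_{P'}|\braket{w}{v_{P'}}|e^{-\Psi(P')}.
\]
Together with Eq.~(\ref{eq:active}) and $\Psi(P')\ge\frac\delta2|P'-P_0|^2+\frac\delta4\Delta^2$, this gives
\begin{equation}
\sup_{P_1\text{ active}}|\braket{w}{\phi_{P_1}}|\ge\tfrac14N'(w),\qquad
|\braket{w}{\phi_{P_1}}|\le\tfrac54e^{-\delta\Delta^2/4}N_P(w).
\label{eq:norming}
\end{equation}
In particular, the sequence $\braket{w}{\phi_{P_1}}$ vanishes at infinity. Since $|\braket{w}{v_P}|\le CN'(w)$, the Hahn--Banach theorem yields $v_P=\sum\gamma_{P_1}\phi_{P_1}$ with $\sum|\gamma_{P_1}|\le C$. To make the coefficients measurable in $P$, apply this argument to each Taylor coefficient at $P_0$ of the holomorphic factor of $v_P$.

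Write $\gamma_{P_1}=\sum_{k=0}^3i^k\gamma_{P_1,k}$ with $\gamma_{P_1,k}\ge0$ and $\sum\gamma_{P_1,k}\le C'$. Let $U$ equal $C'i^ke^{\delta\Delta^2/4}\phi_{P_1}$ with probability $\gamma_{P_1,k}e^{-\delta\Delta^2/4}/C'$, and zero otherwise. Then $\E U=v_P$ and $|\braket{w}{U}|\le CN_P(w)$. Give these values the weights $\Pi=e^{-\delta\Delta^2/4}$, and put $\Pi(0)=1$. The class count gives the first bound in Eq.~(\ref{eq:dict}). The second follows from Eq.~(\ref{eq:loc}) for $m'$, using $d(P_1)\ge\bar d/2-\Delta^2$ and the remaining factor $e^{-3\delta\Delta^2/4}$.

Finally, let $U_P$ be the average of $n$ independent copies of $U$, as in Maurey's empirical method~\cite{pisier}. A constant $n$ gives the required variance, and Eq.~(\ref{eq:dict}) persists with product weights.
\end{proof}

\subsection{Cancelling the variance}

Define $\theta(P)=\min\{1,\omega e^{\sqrt{d(P)}}\}$. Then $\theta\ge\omega$ and $\theta(P')\le e^{|P-P'|}\theta(P)$. Below, $j$ runs over the \textit{sites} $\mathbb Z+i\mathbb Z$.

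\begin{lemma}\label{lem:exact}
There are constants $\iota,c_1>0$ with the following property. Let $G(b)=e^{-c_1|b|^2}$. There is a countable family of vectors $\psi_\lambda$ with weights $\bar f(\lambda)$, independent of the measurement and each attached to a site, such that
\begin{equation}
\sum_{\lambda\text{ at }j}\bar f(\lambda)\,|\braket{b}{\psi_\lambda}\braket{\psi_\lambda}{b'}|\le C\omega\,G(b-j)G(b'-j).
\label{eq:supply}
\end{equation}
If, for each outcome $o$, Hermitian operators $\hat Y_P$ obey $|\ev{\hat Y_P}{w}|\le\iota\theta(P)N_P(w)^2$, then
\begin{equation}
\hat Z_o:=\int\bigl[\theta(P)\dyad{v_P}+\hat Y_P\bigr]dP=\sum_\lambda f_o(\lambda)\dyad{\psi_\lambda},
\qquad f_o\ge0,\quad\sum_of_o\le\bar f .
\label{eq:Z}
\end{equation}
\end{lemma}

\begin{proof}
Let $\hat V_P=\E\dyad{U_P}-\dyad{v_P}$. We first show that
\begin{equation}
\int(\hat Y_P-\hat V_P)\,dP=\iint B(P,P')\dyad{v_P}{v_{P'}}\,dP\,dP',\qquad
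|B(P,P')|\le C\iota\,\theta(P)e^{-c|P-P'|^2},
\label{eq:B}
\end{equation}
with a Hermitian kernel $B$ and constants independent of $\iota$.

For a lattice point $P_0$, consider the functions $P\mapsto\braket{v_P}{w}e^{-\delta|P-P_0|^2/2}$. By the mean-value inequality, their supremum $N_{P_0}(w)$ is at most $C$ times their $L^2$ norm. The contribution of the cell of $P_0$ to the left side of Eq.~(\ref{eq:B}) is therefore a Hermitian form of norm at most $C\iota\theta(P_0)$ on their closed span in $L^2$. Point evaluations are uniformly bounded on this span, so the form has an integral kernel bounded by $C\iota\theta(P_0)$. Restoring the two Gaussian factors and summing over $P_0$ proves Eq.~(\ref{eq:B}).

Write $B=\sum_{k=0}^3i^kB_k$ with $B_k\ge0$ and $\sum_kB_k=|\mathrm{Re}\,B|+|\mathrm{Im}\,B|$. Fix $\iota$ so small that $\theta'(P)=\theta(P)-\sum_k\int B_k(P,P')dP'\ge0$. With independent samples $U,U'$,
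\begin{equation}
\hat Z_o=\int\theta'\,\E\dyad{U_P}\,dP+\frac12\sum_k\iint B_k\,\E\dyad{U_P+i^{-k}U'_{P'}}\,dP\,dP' .
\label{eq:pairs}
\end{equation}
Indeed, the diagonal terms add up to $\int\theta(\dyad{v_P}+\hat V_P)dP$. To cancel exactly this variance we apply Eq.~(\ref{eq:B}) with $\hat V_P$ understood as $\theta(P)$ times the covariance of $U_P$. This is the operator that Lemma~\ref{lem:sample} bounds by $\iota\theta N_P^2$, as needed above. The cross terms then equal $\int\hat Y_P\,dP$ minus the variance contained in the diagonal terms.

Let $P_0,P_0'$ be the lattice points of $P,P'$ and $\Delta=|P_0-P_0'|$. Every vector in Eq.~(\ref{eq:pairs}) is $\bar\mu$ times
\[
\psi_\lambda=u+i^{-k}2^lu',\qquad\lambda=(P_0,P_0',\bar d,\bar d',u,u',k,l),
\]
with $u'=0$ and $P_0'=P_0$ for the first term. Only labels with $|l|\le C(1+\Delta)$, $|\sqrt{\bar d}-\sqrt{\bar d'}|\le1+\Delta$ and $|\xi_0|^2\le C(1+\bar d)$ can occur. The weight of such a label is at most $\mu(P_0)^2\bar f(\lambda)/(2e^2)$, where
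\[
\bar f(\lambda)=C\omega\,e^{\sqrt{\bar d}-c\Delta^2}\,\Pi(u)\Pi(u').
\]
Hence $\sum_of_o\le\bar f$ by Eq.~(\ref{eq:mu}). Attach $\lambda$ to the site $j$ nearest to $b_0$. For every small enough $c_1$, Eq.~(\ref{eq:dict}) implies
\[
|\braket{b}{\psi_\lambda}|\le Ce^{C\Delta+Cc_1\Delta^2-c_1\bar d}\,G(b-j).
\]
Choose $c_1\le\frac14$ so small that $e^{-c\Delta^2}$ dominates $e^{2Cc_1\Delta^2}$. The sums over $u,u',\bar d',k,l$ contribute only polynomial factors in $\bar d$ and $\Delta$. The sums over $P_0'$, $\bar d$ and $P_0$ then converge and give Eq.~(\ref{eq:supply}).
\end{proof}

\subsection{The coherent part}

We use $\hat Y_P$ to replace the remaining fraction $1-\theta$ by coherent states and to set aside a reserve of thermal states. For $P=(b,\xi)$, apply Eq.~(\ref{eq:recenter}) with $P_0=P_1=(b,0)$. Then
\begin{equation}
\tilde m=s^{\hat n}m^{gb},\qquad\tilde w=\ell^{\hat n}(\hat W(b)^\dagger w)^*,\qquad\tilde w(0)=\braket{w}{b},\qquad[\tilde w]_{\tilde m}\le Ce^{C|\xi|^2}N_P(w).
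\label{eq:center}
\end{equation}

\textit{Replacement.} If $\theta(P)<1$, then $d(P)$ and $|\xi|$ are bounded in terms of $\omega$. Eq.~(\ref{eq:size}) and Lemma~\ref{lem:div} give $\mu(P)\|\tilde w\|_\eta\le C_\omega N_P(w)$. Up to a phase, $\braket{w}{v_P}=e^{Q/2}(\tilde w,s^{\hat n}m^a)$. Moreover, $\|s^{\hat n}m^a-m^a(0)\|_\eta\le Cs\mu(P)$ by Eq.~(\ref{eq:mu}) and Cauchy's estimate. With Eq.~(\ref{eq:H}) we obtain
\begin{equation}
\hat Y_P^{(1)}:=(1-\theta)\bigl(\dyad{v_P}-e^Qh(P)^2\dyad{b}\bigr),\qquad
|\ev{\hat Y_P^{(1)}}{w}|\le C_\omega s\,N_P(w)^2 .
\end{equation}
The coherent states so introduced have density $k_o(b)=\int(1-\theta)e^Qh^2d\xi$. Taking $P'=P$ in Eq.~(\ref{eq:depth}) shows that $\theta h^2\le C\omega e^{|\xi|}\mu^2$. For $t^2\le\omega$, Eq.~(\ref{eq:mu}) therefore gives
\begin{equation}
1-C\omega\le\sum_ok_o(b)\le1 .
\label{eq:deficit}
\end{equation}

\textit{Reserve.} Call $o$ \textit{typical} at the site $j$ if $h_o(gj)\ge\mu_o(gj)/(2e)$. By Eq.~(\ref{eq:mu}), typical outcomes carry at least half of $\sum_oh_o(gj)^2$. So there are shares $e_o(j)\ge0$, vanishing on the other outcomes, with
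\[
\sum_oe_o(j)=1,\qquad e_o(j)\le2h_o(gj)^2 .
\]
Let $o$ be typical at $j$, $\Delta=|b-j|$ and $|\xi|\le1$. If $\Delta\le s^{-1/2}$, Cauchy's estimate for $m^{gj}$ gives $h(P)\ge h(gj)/2$. Hence $d(P)\le C$, $\theta(P)\le\frac12$ and $k_o(b)\ge c\,e_o(j)$. For $L\le s^{-1/2}$ there is thus a constant $c_0>0$ with
\begin{equation}
k_o'(b):=k_o(b)-c_0\sum_{|b-j|\le L}e_o(j)G(b-j)\ge0 .
\end{equation}

For the tails of the reserve we need the following bound, valid for all $\Delta$:
\begin{equation}
h(gj)\,|\braket{w}{b}|\le Ce^{C\sqrt s\,\Delta^2}N_P(w).
\label{eq:tail}
\end{equation}
By Lemma~\ref{lem:div} and Eq.~(\ref{eq:center}), it suffices to show that $\tilde m/h(gj)$ has size $R=C+s^{1/4}\Delta$. Its modulus is at most $Ce^{Cs\Delta+s^2|\zeta|^2}$, which gives the upper bound. For $\Delta\le s^{-1/2}$ its modulus at zero is at least $\frac12$. For $\Delta>s^{-1/2}$, note that its modulus is at least one at a point with $|\zeta|=g\Delta/s\le C\Delta$. Hadamard's three-circle theorem with radii $R/2$, $C\Delta$ and $eC\Delta$ then gives
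\[
\ln\max_{|\zeta|\le R/2}\frac{|\tilde m(\zeta)|}{h(gj)}\ge-C(1+s^2\Delta^2)\ln\frac1s\ge-\epsilon R^2 .
\]
The last step holds for small $s$ because $R^2\ge\frac12s^{-1/2}(1+s^2\Delta^2)$. This proves Eq.~(\ref{eq:tail}).

Let $\hat Y_P^{(2)}$ be $-c_0\sum_{|b-j|>L}e_o(j)G(b-j)\dyad{b}$ times the uniform probability density on $|\xi|\le1$. By Eq.~(\ref{eq:tail}), its quadratic form is bounded by $Ce^{-cL^2}N_P^2$. For $L$ large and then $s$ small, Lemma~\ref{lem:exact} applies to $\hat Y_P=\hat Y_P^{(1)}+\hat Y_P^{(2)}$. Collecting terms, we arrive at the exact decomposition
\begin{equation}
\Lambda_s^*(\hat M_o)=\hat Z_o+\int k_o'(b)\dyad{b}\,db+\sum_je_o(j)\hat T_j,\qquad
\hat T_j=c_0\int G(b-j)\dyad{b}\,db .
\label{eq:decomp}
\end{equation}

\subsection{Normalization}

It remains to make the weight of each hidden vector, summed over outcomes, independent of the measurement. We supply $\psi_\lambda$ with weight $\bar f(\lambda)$ and $\ket b$ with density $1-c_0\sum_{|b-j|\le L}G(b-j)$. Let $\hat S$ be the sum of the corresponding weighted projectors. The part of this supply that Eq.~(\ref{eq:decomp}) leaves unused at site $j$ is
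\begin{equation}
\hat X_j=\sum_{\lambda\text{ at }j}\Bigl[\bar f-\sum_of_o\Bigr](\lambda)\dyad{\psi_\lambda}+\int_{\square_j}\Bigl[1-\sum_ok_o(b)\Bigr]\dyad{b}\,db ,
\end{equation}
where $\square_j$ is the unit square around $j$. Eqs.~(\ref{eq:supply}) and (\ref{eq:deficit}), and the sum of Eq.~(\ref{eq:decomp}) over $o$, give
\begin{equation}
|\mel{b}{\hat X_j}{b'}|\le C\omega\,G(b-j)G(b'-j),\qquad\sum_j\hat X_j=\hat S+\sum_j\hat T_j-\id .
\label{eq:left}
\end{equation}
Each $\hat X_j$ depends on the measurement, but their sum does not.

As in Barrett's model~\cite{barrett}, unused hidden variables are handed to random outcomes, here with probabilities $e_o(j)$. This exhausts the supply exactly. Outcome $o$ then still has to receive $\sum_je_o(j)(\hat T_j-\hat X_j)$. For this we use the cat states $\ket b+e^{i\phi}\ket{b'}$, with the density
\begin{equation}
f_o(b,b',\phi)=\sum_je_o(j)\Bigl[\frac{c_0c_1}2G(b-j)G(b'-j)-\mathrm{Re}\bigl(e^{i\phi}\mel{b}{\hat X_j}{b'}\bigr)\Bigr]
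\end{equation}
relative to $db\,db'\,d\phi/2\pi$. Since $\int G\,db=1/c_1$, the first term in brackets reproduces $\hat T_j$. Since $\int\dyad b\,db=\id$, the second reproduces $-\hat X_j$. By Eq.~(\ref{eq:left}), $f_o\ge0$ once $C\omega\le c_0c_1/2$, and $\sum_of_o$ does not depend on the measurement.

The vectors $\psi_\lambda$, the coherent states and the cat states, with their total weights, thus form a single parent POVM. The response probabilities are the ratios of the weights of outcome $o$ to the total weights.

For a POVM on a standard Borel space, take a weak$^*$ limit point, in $L^\infty$ of the hidden variable, of the response functions of its finite coarse-grainings. The limit is positive and additive and reproduces every effect. It is therefore countably additive and defines a Markov kernel. This completes the proof of the proposition and of the theorem.

\section{Steerability criterion}
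\label{sec:steering}

We now show that most of the region $p\le p_G$ is steerable at weak squeezing. The argument uses a phase-averaged inequality in the spirit of Ref.~\cite{jones}, with measurements similar to those of Ref.~\cite{mehboudi}.

For $x=y<z$, let $A$ project onto $\ket1+\sqrt{z-x}\,e^{i\phi}\ket0$, using many equally spaced phases. Denote by $\sigma_{kl}$ the Fock matrix elements of the unnormalized conditional state of $B$, and let $T=\tanh r$. Eqs.~(\ref{eq:state}) and (\ref{eq:iso}) give
\begin{equation}
\frac{|\sigma_{01}|^2}{\sigma_{00}\sigma_{11}}=\frac{q-1}{q+1},\qquad
\Gamma:=\frac{\sigma_{11}}{\ev{\hat\rho_B}{1}}=\frac{p(p+T)(1-T^2)}{(1+pT)^3(1-pT)} .
\end{equation}
The phase of $\sigma_{01}$ rotates with $\phi$, and the diagonal elements are constant.

Suppose an LHS model exists, and let $f(\lambda)$ be the response probability averaged over $\phi$. A function with values in $[0,1]$ and mean $f$ has a first Fourier coefficient of modulus at most $\sin(\pi f)/\pi\le f(1-f^2)$. In the limit of many phases, positivity of $\hat\rho_\lambda$ and the inequalities of Cauchy--Schwarz and Jensen yield
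\[
|\sigma_{01}|^2\le\sigma_{00}\int(f-f^3)\ev{\hat\rho_\lambda}{1}\,d\lambda\le\sigma_{00}\sigma_{11}(1-\Gamma^2).
\]
Consequently, an entangled $\hat\rho_{\rm GI}$ is steerable whenever
\begin{equation}
\Gamma^2(q+1)>2 .
\end{equation}
For $r\to0$ this holds for $p\ge[1+o(1)](2r)^{1/5}$, whereas $p_G\to1/\sqrt2$.

\section{Discussion}

We have shown that the Gaussian isotropic state has an entangled but unsteerable regime for every $r>0$, with no restriction on the measurements. This completes the analogy with two qubits proposed in Ref.~\cite{pox}.

At strong squeezing, $1-p\simeq(1-\tanh r)/q$, and $p_G$ corresponds to $q\to2$. The interval~(\ref{eq:window}) therefore covers a fixed fraction of the gap between entanglement and Gaussian steering. At its upper end the logarithmic negativity tends to $\ln q_*>0$. At weak squeezing, the true steering threshold lies asymptotically between $q_*r$ and $(2r)^{1/5}$.

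We have not determined the exact threshold. The best universal constant satisfies $1<q_*\le2$, but the value provided by our proof is extremely close to one, and we have not evaluated it. The model also concerns a single copy and does not cover collective measurements. A version of Lemma~\ref{lem:cov} for larger $\epsilon$ would be a natural first step towards a window of experimentally relevant width.

\appendix
\section{Proof of the division lemma}

In both Appendices, $C$ denotes absolute constants unless stated otherwise. We take $\eta$ sufficiently small and then $R_*$ sufficiently large.

We begin with a local estimate. Suppose $m\ne0$, $R\ge R_*$, $\|m\|_\eta,\|w\|_\eta\le e^{\eta R^2}$, and $|F_{m,w}(P)|\le2e^{(1/4+\epsilon)|P|^2}$ for $|P|\le2R$. Let $\varphi$ be holomorphic in $|\zeta|<R$, with real part the Poisson integral of $\ln|m|$ over $|\zeta|=R$. Then, in this disc,
\begin{equation}
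\ln|m(\zeta)|\le\mathrm{Re}\,\varphi(\zeta),\qquad\ln|w(\bar\zeta)|\le5\epsilon R^2-\mathrm{Re}\,\varphi(\zeta).
\label{eq:local}
\end{equation}
To prove this, use the inversion formula
\[
m(\zeta)w(\bar\zeta)=\langle H_{m,w}(\zeta+u,\bar\zeta-\bar u)\rangle_u .
\]
It is immediate for exponentials, follows for polynomials by differentiation, and extends by Taylor approximation and Eq.~(\ref{eq:H}).

Let $|\zeta|\le R$. In the integrand, $|P|^2=2|\zeta|^2+2|u|^2$ and $\mathrm{Re}\,\alpha\beta=|\zeta|^2-|u|^2$. For $|u|\le R$ the hypothesis gives $|H|\le2e^{|u|^2+4\epsilon R^2}$, so this region contributes at most $2R^2e^{4\epsilon R^2}$. By Eq.~(\ref{eq:H}), the region $|u|>R$ contributes at most $4e^{(10\eta-1)R^2}$. Hence $|m(\zeta)w(\bar\zeta)|\le e^{5\epsilon R^2}$. Since $\ln|m(\zeta)|$ and $\ln|w(\bar\zeta)|$ are subharmonic, Eq.~(\ref{eq:local}) follows.

Now let $m$ have size $R$. By homogeneity assume $[w]_m\le1$. Let $R_1$ be the least number $\ge R$ with $\|w\|_\eta\le e^{\eta R_1^2}$, and apply Eq.~(\ref{eq:local}) at any radius $R'\ge R_1$. The harmonic function $2\epsilon R'^2-\mathrm{Re}\,\varphi$ is nonnegative, and it is at most $3\epsilon R'^2$ somewhere in $|\zeta|\le R'/2$. By Harnack's inequality it is at most $27\epsilon R'^2$ throughout that smaller disc, where therefore $|w|\le e^{30\epsilon R'^2}$.

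Choosing $R'=\max\{R_1,2|\zeta|\}$ gives $\|w\|_\eta\le\|w\|_{120\epsilon}\le e^{30\epsilon R_1^2}$. As $30\epsilon<\eta$, minimality forces $R_1=R$. This proves Lemma~\ref{lem:div}.

\section{Proof of the covering lemma}

We reduce the scale $R$ repeatedly by a fixed factor, recording a bounded amount of information at each step. A \textit{configuration at scale $R$} with error $\varrho\in[0,\frac14]$ is a function $m$ and a set $\mathcal W$ of functions such that
\begin{enumerate}
\item[(a)] $\|m\|_\eta,\|w\|_\eta\le e^{\eta R^2}$ for all $w\in\mathcal W$;
\item[(b)] $|F_{m,w}(P)|\le(1+\varrho)e^{(1/4+\epsilon)|P|^2}$ for all $w\in\mathcal W$ and $|P|\le2R$;
\item[(c)] $|(w_0,m)|\ge\frac12-\varrho$ for some $w_0\in\mathcal W$.
\end{enumerate}
By Lemma~\ref{lem:div}, a peaked $m$ of size $R$ and $\mathcal W=\{w:[w]_m\le1\}$ form a configuration with $\varrho=0$.

\textit{Normalization.} By (a), the region $|u|>R/2$ contributes at most $\frac18$ to $(w_0,m)$. Hence $|m(u)w_0(\bar u)|\ge\frac18$ for some $|u|\le R/2$, and there $\ln|m(u)|\ge-2\eta R^2$. With $\varphi=\sum\varphi_k\zeta^k$ from Eq.~(\ref{eq:local}), the nonnegative harmonic function $2\eta R^2-\mathrm{Re}\,\varphi$ is at most $12\eta R^2$ at zero by Harnack's inequality. Carath\'eodory's inequality gives $|\varphi_k|\le24\eta R^{2-k}$ for $k\ge1$.

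Put $\nu=e^{\mathrm{Re}\,\varphi_0}$, so that $|\ln\nu|\le10\eta R^2$, and replace $m,w$ by $m/\nu,\nu w$. For $|\zeta|\le R/2$ we then have
\begin{equation}
\begin{split}
\ln|m(\zeta)|&\le\mathrm{Re}(\varphi_1\zeta+\varphi_2\zeta^2)+48\eta|\zeta|^3/R,\\
\ln|w(\zeta)|&\le5\epsilon R^2-\mathrm{Re}(\bar\varphi_1\zeta+\bar\varphi_2\zeta^2)+48\eta|\zeta|^3/R .
\end{split}
\label{eq:taylor}
\end{equation}
For $|\zeta|\ge R/2$, both logarithms are at most $C\eta|\zeta|^2$ by (a).

The linear term is small. Write $m=e^{\varphi_1\zeta}m^\circ$ and $w_0=e^{-\bar\varphi_1\zeta}w^\circ$. Then $\|m^\circ\|_{C\eta}\le1$, $\|w^\circ\|_{C\eta}\le e^{5\epsilon R^2}$, and
\[
(w_0,m)=e^{-|\varphi_1|^2}H_{m^\circ,w^\circ}(-\bar\varphi_1,\varphi_1),
\]
as one checks on exponentials. By (c) and Eq.~(\ref{eq:H}), $\frac14\le2\exp[5\epsilon R^2-(1-C\eta)|\varphi_1|^2]$. Thus $|\varphi_1|\le4\sqrt\epsilon R$.

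\textit{Truncation.} Choose $\chi$ from a fixed finite grid with $|\chi|\le C\eta$ and $|\chi-2\varphi_2|\le\eta^3$. Let $S=\eta^2R$, so that $\sqrt\epsilon R^2=\eta^4S^2$. Let $f$ be $e^{-\chi\zeta^2/2}m$ or any of the functions $e^{\bar\chi\zeta^2/2}w$. By the preceding bounds, both $\|f\|_{C\eta}$ and $\max_{|\zeta|\le S}|f|$ are at most $e^{C\eta^3S^2}$. Its Taylor polynomial $\mathcal Tf$ of degree $\lfloor\eta S^2\rfloor$ satisfies
\begin{equation}
\|\mathcal Tf\|_{\eta/2}\le e^{C\eta^3S^2},\qquad\|f-\mathcal Tf\|_{C\eta}\le e^{-\eta S^2+C\eta^3S^2}.
\label{eq:trunc}
\end{equation}
The first bound follows from Cauchy's estimates and $\max\{1,|\zeta|/S\}\le e^{|\zeta|^2/2S^2}$. For the second, sum the geometric tail when $|\zeta|\le S/e$. When $|\zeta|>S/e$, bound the two functions separately and use $\eta S^2\le e^2\eta|\zeta|^2$.

\textit{Rotation.} The quadratic factors amount to a unitary change of $P$. Let $\varsigma=(1+|\chi|^2)^{-1/2}$ and $(\mathcal R_kf)(\zeta)=\sqrt\varsigma\,\E f(\varsigma\zeta+\varsigma\sqrt kX)$, where $X$ is a real standard normal variable. For polynomials $f_1,f_2$,
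\begin{equation}
F_{e^{\chi\zeta^2/2}f_1,\;e^{-\bar\chi\zeta^2/2}f_2}(P)=F_{\mathcal R_{-\bar\chi}f_1,\;\mathcal R_\chi f_2}(\mathsf UP),\qquad
\mathsf U=\varsigma\begin{pmatrix}1&-\bar\chi\\\chi&1\end{pmatrix}\in SU(2).
\label{eq:rot}
\end{equation}
This follows by differentiation from the case of exponential $f_1,f_2$, which is verified with the Gaussian integral
\[
(e^{-\bar\chi\zeta^2/2+u'\zeta},e^{\chi\zeta^2/2+u\zeta})=\varsigma\exp\bigl[\varsigma^2(uu'-\tfrac12\bar\chi u^2+\tfrac12\chi u'^2)\bigr].
\]
The definition also gives $\|\mathcal R_kf\|_\eta\le2\|f\|_{\eta/2}$ for $|k|\le1$.

In terms of the functions before normalization, define
\[
m_1=\mathcal R_{-\bar\chi}\mathcal T(e^{-\chi\zeta^2/2}m/\nu),\qquad w_1=\mathcal R_\chi\mathcal T(e^{\bar\chi\zeta^2/2}\nu w),\qquad R_1^2=\frac{\eta S^2}{10}=\frac{\eta^5R^2}{10}.
\]
Provided $R_1\ge R_*$, these functions obey (a) at scale $R_1$. Eqs.~(\ref{eq:H}), (\ref{eq:trunc}) and (\ref{eq:rot}) give, for $|P|\le2R_1$,
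\begin{equation}
|F_{m/\nu,\,\nu w}(P)-F_{m_1,w_1}(\mathsf UP)|\le Ce^{-(10-C\eta^2)R_1^2+|P|^2}\le e^{-R_1^2}.
\label{eq:step}
\end{equation}
Since $\mathsf U$ is unitary, we obtain a configuration at scale $R_1$ with error $\varrho+e^{-R_1^2}$. Eq.~(\ref{eq:step}) uses only separate bounds on the two functions. It therefore remains true if $m/\nu$ and $m_1$ are replaced by $m'/\nu'$ and $m_1'$ from another configuration with the same $\chi$.

\textit{Counting.} Iterate as long as the scales $R_k$ stay above $R_*$. This takes $K=O(\ln R)$ steps and ends at a scale bounded by a constant. For large $R_*$, the accumulated error stays below $\frac14$, and $\sum_k2e^{-R_k^2/2}\le\frac1{20}$. Label $m$ by
\begin{enumerate}
\item[(i)] the sequence $\chi_1,\dots,\chi_K$;
\item[(ii)] the number $\ln(\nu_1\cdots\nu_K)=O(R^2)$, to precision $\frac1{50}$;
\item[(iii)] the cell containing $m_K$ in a finite partition of $\{f:\|f\|_\eta\le e^{\eta R_K^2}\}$ into sets of $\|\cdot\|_{2\eta}$-diameter at most $e^{-\eta R_K^2}/40$.
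\end{enumerate}
The partition exists by Montel's theorem and has boundedly many cells. The number of labels is thus at most $R^C$, where $C$ now depends on $\eta$ and $R_*$.

Let $m,m'$ have the same label, and let $[w]_m\le1$. Define $w_k$ by the steps belonging to $m$, and put $\Omega_k=\prod_{i\le k}\nu_i'/\nu_i$. Eq.~(\ref{eq:step}) at $P=0$ gives
\[
|(w,m)-(w_K,m_K)|\le\sum_ke^{-R_k^2},\qquad|(w,m')-\Omega_K(w_K,m_K')|\le\sum_k\Omega_ke^{-R_k^2}.
\]
By (ii), $|\Omega_K-1|\le\frac1{40}$ and $\Omega_k\le2\exp(20\eta\sum_{i\ge k}R_i^2)\le2e^{R_k^2/2}$. Both sums are therefore at most $\frac1{20}$. By (iii) and Eq.~(\ref{eq:H}), $|(w_K,m_K-m_K')|\le\frac1{20}$, and then $|(w_K,m_K')|\le2$ by (b). Altogether $|(w,m-m')|\le\frac4{20}<\frac14$, which proves Lemma~\ref{lem:cov}.

\end{document}
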